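\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Specialthm}{Theorem}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\slm}{\mathfrak{sl}_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The image of the Reshetikhin--Turaev functor, $sl(m)$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which maps between representations of quantum $sl(m)$ are the invariant of a single tangle. We prove that, up to scalars, these maps form an open set in the congruence topology. This holds for every $m\ge 2$ and for the two-variable HOMFLY-PT skein. As an application we obtain a satellite operation of wrapping number two whose HOMFLY-PT polynomial does not depend on the companion.
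\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the set of values of the quantum $\slm$ invariant of tangles. We first explain the question and what is known about it, and then state our results.

\subsection{Tangles and intertwiners}
Let $\beta,\beta'$ be sequences of orientations and let $V_\beta,V_{\beta'}$ be the corresponding tensor products of the standard representation of $U_q(\slm)$ and its dual. Reshetikhin and Turaev \cite{RT} define a map
\[
\psi:\bigl\{(\beta,\beta')\text{ tangles}\bigr\}\longrightarrow \Hom_{U_q(\slm)}(V_\beta,V_{\beta'}).
\]
Cautis and Kamnitzer \cite{CK} attach to a tangle $T$ a functor $\Psi(T)$ between derived categories of coherent sheaves, designed to induce $\psi(T)$ on Grothendieck groups (see also \cite{CKL}). To know what is gained by such a categorification, one needs to know how much of the topology of $T$ already constrains $\psi(T)$.

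\begin{Question}\label{qu}
Which intertwiners have the form $\psi(T)$? In particular, when $\psi(T)$ is degenerate, must there be a topological reason?
\end{Question}

Tangles span the space of intertwiners. The difficulty is that tangles can be composed but not added. For knots and $m=2$, the first part is a problem of Jones \cite{J2}.

\subsection{Earlier work}
For braids one has density theorems \cite{FLW,Ku}, which approximate a given matrix but do not produce it. Kawauchi \cite{Kaw} gained control of any finite number of coefficient polynomials of the HOMFLY-PT polynomial. Kanenobu \cite{Kan} found infinite families of knots sharing that polynomial, and Eliahou, Kauffman and Thistlethwaite \cite{EKT} found non-trivial links with trivial Jones polynomial. Sikora \cite{Si} studied the ratio of the two Kauffman bracket coefficients of a two-strand tangle.

The wrapping number conjecture of Hoste and Przytycki \cite{HP} predicted a positive answer to one form of the second part of Question \ref{qu}. Ren \cite{Re} recently disproved it. Starting from an element in the kernel of the Burau representation, he gave an annular knot of wrapping number four whose Kauffman bracket has annular degree at most two.

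\subsection{The current paper}
We allow $m\in\{2,3,\dots,\infty\}$, where $m=\infty$ stands for the two-variable HOMFLY-PT skein. Write $P$ for the knot polynomial and $R$ for its natural coefficient ring (section \ref{se:psi}). Call two tangles \textbf{homotopic} if they differ by crossing changes.

\begin{Specialthm}[Theorem \ref{th:main}]
Let $T$ be a non-empty tangle and let $T_1,\dots,T_r$ be homotopic to $T$. There is a non-zero $\Theta\in R$ with the following property. For all $f_1,\dots,f_r\in R$ there are a tangle $T'$ homotopic to $T$ and a knot $J$ such that
\[
\psi(T')=P(J)\Bigl(\psi(T)+\Theta\sum_{i}f_i\,\psi(T_i)\Bigr).
\]
\end{Specialthm}

The $\psi(T_i)$ can be chosen to span all intertwiners. So, up to scalars, every value of $\psi$ lies in a whole congruence class of values. In particular the second part of Question \ref{qu} has a negative answer, for all $m$ at once.

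\begin{Specialthm}[Theorem \ref{th:sat}]
There is a knot in the solid torus, of wrapping number two, whose class in the HOMFLY-PT skein module is a multiple of the class of a trivial circle. Hence one polynomial is the HOMFLY-PT polynomial of a satellite of every knot.
\end{Specialthm}

Thus the annular degree can drop all the way to zero, even in the two-variable theory. The pattern comes from a non-split tangle whose invariant is a multiple of that of the trivial tangle. By contrast, the Khovanov-theoretic invariants of two-strand tangles do detect splitness \cite{KLMWZ}.

Theorem \ref{th:main} falls short of a full answer to Question \ref{qu} in two ways. We do not remove the scalar $P(J)$, so the theorem says nothing about whether $P$ detects the unknot. We also do not find the best $\Theta$, although some congruence condition is necessary (Remark \ref{re:cong}).

Here is the plan of the proof. A two-strand string link determines a ratio $X$ of two polynomials. In section \ref{se:ops} we build operations on string links. One multiplies ratios. Another adds them, but with an unwanted product term. This term cancels when two copies of the operation are subtracted, so \emph{differences} of ratios can be added, at the cost of a fixed factor $\kappa$. A binary tree of depth $h$ then adds $2^h$ terms at the cost $\kappa^h$. Using the examples of section \ref{se:examples}, we show in section \ref{se:ring} that $\kappa^{-h}$ is a sum of only polynomially many terms. It follows that the differences of ratios form a ring containing $R$. In section \ref{se:main} this lets us solve one linear equation exactly, which produces unipotent tangles and then the theorem.

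The two-dimensional calculus of tangles is used as in \cite{EKT}. The idea of implementing weights by gadgets is familiar from work on the Tutte polynomial \cite{GJ}. Like \cite{Re} we use the Burau kernel, though only in Lemma \ref{lem:burau} and only for $m=\infty$.

\section{Skein-theoretic background}

\subsection{The invariants $\psi$}\label{se:psi}
Tangles are oriented and unframed. We use the relation
\[
a^{-1}\psi(L_+)-a\,\psi(L_-)=z\,\psi(L_0),
\]
so a split circle multiplies $\psi$ by $\delta=(a^{-1}-a)/z$. For $m=\infty$, $\psi(T)$ is the class of $T$ in the skein space over $\Q(a,z)$. For finite $m$ we put $a=q^{-m}$, $z=q-q^{-1}$, and $\psi(T)$ is the Reshetikhin--Turaev map. The knot polynomial $P$ is normalized to be $1$ on the unknot. Fix $m$ and set
\[
x=a^2,\qquad y=z^2,\qquad c=xy-(1-x)^2,\qquad Q=\delta^2=\frac{(1-x)^2}{xy}.
\]
Let $R$ be the ring generated by $x^{\pm1}$ and $y$, and let $\K$ be its field of fractions. For every $m$ we have $c\neq0$ and $Q\ne 0,1,2$. Knot polynomials lie in $1+cR$, because the $\mathfrak{sl}_1$ invariant is trivial. In particular they are non-zero.

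Let $\sG\subset \K^\times$ be the group generated by the knot polynomials. A tangle $T$ \textbf{realizes} an element $Y$ if $\psi(T)\in\sG\cdot Y$. This notion is compatible with gluing tangles.

\subsection{String links}
Unless more strands are specified, a \textbf{string link} is a tangle homotopic to the trivial tangle $1$ on two oppositely oriented vertical strands. Let $\tau$ be the positive full twist, let $u$ be the cup--cap tangle, and let $p$ be the idempotent $u/\delta$. We omit $\psi$ on these elements. The skein relation gives
\[
\tau=x+az\,u,\qquad \tau-1=(x-1)(1-p).
\]
Define the \textbf{coordinates} $(N,F)$ of a string link $T$ by
\begin{equation}\label{eq:coord}
\psi(T)=N+F(\tau-1)=N+(x-1)F\,(1-p).
\end{equation}
Composition is then
\begin{equation}\label{eq:comp}
(N,F)(N',F')=\bigl(NN',\ NF'+FN'+(x-1)FF'\bigr).
\end{equation}
Let $\mathsf v$ be composition with $\tau$, and let $\mathsf h$ add a positive full twist of the two right-hand endpoints. Since $\mathsf h(1)=1$ and $\mathsf h(u)=xu+az$, we have
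\begin{equation}\label{eq:vh}
\mathsf v(N,F)=(N,\ N+xF),\qquad \mathsf h(N,F)=(N+cF,\ xF).
\end{equation}
Both operations are invertible on string links.

Given string links $T,T'$, place $T'$, turned through a right angle, beside $T$ and join the ends without crossings. Reverse $T'$ if necessary to match orientations. The result is a knot $\langle T,T'\rangle$. The knots $\langle1,1\rangle$, $\langle\tau,1\rangle$, $\langle1,\tau\rangle$ are trivial, and $\langle\tau,\tau\rangle$ is a trefoil with polynomial $1+c$. Therefore
\begin{equation}\label{eq:pair}
P\langle T,T'\rangle=NN'+cFF'.
\end{equation}
So $N$ and $N+cF$ are knot polynomials, and $F\in R$.

We use the following notation throughout. The unions are over all string links.
\begin{gather*}
\sX=\bigcup_{F\neq0}\{N/F\},\qquad \sM=\bigcup\,\{F/N\},\qquad \sD=\{X-X' : X,X'\in\sX\}.
\end{gather*}
A non-zero $\lambda\in R$ is an \textbf{amplitude} if some string link has coordinates $(1,\lambda)$.

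\begin{Remark}\label{re:cong}
By (\ref{eq:coord}), the two eigenvalues of a string link both equal $1$ at $x=1$, $y=0$. So not every ratio of eigenvalues occurs.
\end{Remark}

\subsection{Sites}
A \textbf{site} of a knot $L$ is a ball meeting $L$ in the trivial string link. Suppose that $L$ has disjoint sites indexed by $I$, and that site $i$ is filled with a string link $T_i=(N_i,F_i)$. The resulting knot has polynomial
\begin{equation}\label{eq:multi}
\sum_{S\subset I}c_S\prod_{i\in S}F_i\prod_{i\notin S}N_i .
\end{equation}
Here $c_S\in R$ is the alternating sum of $P$ over all ways of filling the sites in $S$ with $\tau$ or $1$, the other sites being filled with $1$.

The complement of a site is a string link $E$, its \textbf{exterior}, such that filling the site with $T$ gives $\langle E,T\rangle$. Its coordinates can be read off from (\ref{eq:pair}). Any change of a negative crossing to a positive one amounts to filling a suitable site with $\tau$.

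A site gives a chord on the circle $L$, joining its two strands. A \textbf{kink} is a site whose two top ends are joined by a small trivial cap. Filling a kink with $T$ ties in the summand $\langle T,1\rangle$, and so multiplies $P$ by $N$.

\subsection{Claspers}\label{se:claspers}
We use tree claspers \cite{H} in the following form. A clasper $C$ for $L$ is a framed unitrivalent tree with $n\ge2$ leaves. The leaves bound disjoint discs, whose interiors miss the tree and meet $L$ transversally. Surgery on $C$ changes $L$ in a neighbourhood of the tree and the discs. We need three standard facts; see \cite{H,CT}, and \cite{CDM} for weight systems.
\begin{enumerate}
\item The surgery can be achieved by crossing changes in that neighbourhood.
\item If one of the discs misses $L$, the surgery is an isotopy in that neighbourhood.
\item Let $m$ be finite and $q=e^\hbar$. Choose $r$ crossing changes away from $C$, and form the alternating sum of $P$ over the $2^{r+1}$ knots given by doing or not doing each change and the surgery. Its coefficient of $\hbar^{n-1+r}$ is a non-zero multiple of $W(D)$. Here $D$ is the signed sum, over the choices of one point of $L$ on each disc, of the Jacobi diagram formed by the tree and the $r$ chords. On connected diagrams of degree at least two, $W$ is the weight system of $\slm$ with its standard representation.
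\end{enumerate}

\section{Operations on string links}\label{se:ops}

\subsection{Brunnian modifications}
Call a set $S$ of sites \textbf{admissible} in either of two cases, which refer only to the chords of $S$. In the first, $|S|\ge2$ and each chord has adjacent endpoints. In the second, $|S|\ge3$, two chords cross and have four consecutive endpoints, and every other chord has adjacent endpoints.

\begin{Lemma}\label{lem:brunn}
Let $S$ be admissible. By crossing changes outside the sites, we can change $c_S$ by a non-zero amount while leaving $c_{S'}$ unchanged whenever $S'\not\supset S$.
\end{Lemma}

We call this \textbf{modifying along $S$}. It does not affect the chord diagram of the sites.

\begin{proof}
For each $i\in S$, take the left hemisphere of the boundary of site $i$ and push it slightly outwards. This disc meets $L$ at the two ends of the left strand. Join the boundaries of these discs by a tree clasper $C$ which avoids all the sites, and do surgery.

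If a site in $S$ is filled with $1$, its left strand can be pushed across the disc. The disc then misses the knot and the surgery is trivial, however the other sites are filled. This proves the claim about $c_{S'}$.

For the claim about $c_S$ we may assume that $m$ is finite, and we apply fact (3) of section \ref{se:claspers}. The two points on the $i$th disc have opposite signs and lie on either side of one end of the $i$th chord. By the STU relation, $D$ is therefore, up to sign, the connected diagram in which the tree is attached to the midpoints of the chords. Choose the abstract tree to be planar for the cyclic order of the chords. In the second admissible case, let the two crossing chords be attached to a common vertex.

Let $t_i$ be an orthonormal basis of $\slm$ for the trace form, with structure constants $f_{ijk}$. The sum $\sum f_{ijk}t_it_j$ is a non-zero multiple of $t_k$. So a vertex with two adjacent legs on the circle may be replaced by one leg, at the cost of a non-zero factor. Next, $\sum f_{ikn}\,t_iYt_k=\pm\tr(Yt_n)$ for traceless $Y$. Hence
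\[
\sum t_it_jt_kt_l\,f_{ikn}f_{jls}f_{nsr}=\pm\sum t_l\,f_{nls}f_{nsr}
\]
is a non-zero multiple of $t_r$. So the crossing pair, with its common vertex, may also be replaced by one leg. These two moves reduce $D$ to a single chord, whose $\slm$ weight is non-zero.
\end{proof}

\subsection{Multiplication}

\begin{Proposition}\label{prop:mult}
There are a non-zero $\rho\in R$ and an operation on string links given by
\[
(T_1,T_2)\longmapsto (N_1N_2,\ \rho F_1F_2).
\]
\end{Proposition}
\begin{proof}
Take an unknot with kinks $0,1,2$, so that (\ref{eq:multi}) is $N_0N_1N_2$. Modify along $\{0,1,2\}$. This adds a non-zero multiple of $F_0F_1F_2$. Now take the exterior of site $0$.
\end{proof}

Thus $XX'/\rho\in\sX$ for $X,X'\in\sX$, and $\rho tt'\in\sM$ for $t,t'\in\sM$. If $\lambda,\lambda'$ are amplitudes, so is $\rho\lambda\lambda'$.

\subsection{Addition with an error term}

\begin{Proposition}\label{prop:add}
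There are amplitudes $\lambda,\mu$, elements $\nu,\rho'\in R$ with $\rho'\ne0$, and an operation taking $X_1,X_2,X_3\in\sX$ to
\[
\frac{X_1X_2X_3+c(\lambda X_1+\mu X_2)+\nu}{\rho'}\in\sX .
\]
\end{Proposition}
\begin{proof}
Take an unknot with kinks $1,2,3$. Modify along $\{2,3\}$ and then along $\{1,3\}$. The polynomial becomes
\[
\Pi=N_1N_2N_3+F_3\,(c_{23}N_1F_2+c_{13}F_1N_2+\nu F_1F_2),\qquad c_{23},c_{13}\neq0 .
\]
With $(T_1,T_2)=(1,\tau)$, the exterior of site $3$ has coordinates $(1,c_{23}/c)$. So $\lambda=c_{23}/c$ is an amplitude, and likewise $\mu=c_{13}/c$. Add a kink $0$ between two of the others, and modify along $\{0,1,2,3\}$. The exterior of site $0$ has coordinates $(\Pi,\ \rho'F_1F_2F_3)$ with $\rho'\neq0$.
\end{proof}

\subsection{A four-place operation}

\begin{Proposition}\label{prop:four}
There are amplitudes $\lambda',\mu'$, elements $\nu',\eta\in R$ with $\eta\ne0$, and an operation taking $T_1,\dots,T_4$ to a string link with coordinates
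\[
\bigl(N_AN_4,\ \ N_AF_4+F_AN_4+(x-1)F_AF_4+\eta F_1F_2F_3F_4\bigr),
\]
where $N_A=N_1N_2N_3$ and $F_A=F_3(\lambda' N_1F_2+\mu' F_1N_2+\nu' F_1F_2)$.
\end{Proposition}
\begin{proof}
Take an unknot with kinks $0,1,2,3$. Modify along $\{0,2,3\}$ and along $\{0,1,3\}$. The exterior $A$ of site $0$ has coordinates $(N_A,F_A)$ of the stated form. Taking $(T_1,T_2,T_3)=(1,\tau,\tau)$ or $(\tau,1,\tau)$ shows that $\lambda'$ and $\mu'$ are amplitudes.

Now regard $\langle AT_4,T_0\rangle$ as a knot with five sites. The chords $0$ and $4$ cross. Their endpoints are consecutive, because the sites $1,2,3$ all lie on one strand of $A$. So we can modify along $\{0,\dots,4\}$. By (\ref{eq:comp}), the exterior of site $0$ then has the stated coordinates.
\end{proof}

\section{Examples of string links}\label{se:examples}

\subsection{Elementary examples}
Put $[k]=(1-x^k)/(1-x)$. Define $\phi_n$ for $n\in\Z$ by $\phi_0=0$, $\phi_1=1$ and $\phi_{n+1}=z\phi_n+\phi_{n-1}$. For $n\ge1$, the element $\pi_n=\phi_n\phi_{n+1}/z$ is a monic polynomial of degree $n-1$ in $y$. For example $\pi_2=1+y$.

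\begin{Lemma}\label{lem:ex}
\leavevmode
\begin{enumerate}
\item For $k\ne0$, $[k]$ is an amplitude.
\item Both $\omega=\rho^2(1+x)/x^2$ and $-\omega$ are amplitudes.
\item For $n\ge1$, one of $\pm\pi_n/x$ is an amplitude.
\item Some string link has $0\neq F\in cR$.
\item Some string link has $F=(x-1)(y+2)/x$ and $N\equiv(1+y)^2 \bmod (x-1)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The coordinates of $\tau^k$ are $(1,[k])$.

(2) Apply Proposition \ref{prop:mult} to $\omega=\rho^2[-1][-1][2]$ and $-\omega=\rho^2[1][1][-2]$.

(3) Let $\sigma$ be the positive crossing of two parallel strands, so that $\sigma^n=a^{n-1}\phi_n\sigma+a^n\phi_{n-1}$. Place $\sigma^n$, pointing up, to the left of $\sigma^{-n-1}$, pointing down. Join the two inner top ends and the two inner bottom ends. This is a string link $T$. The knot $\langle T,1\rangle$ is the closure of $\sigma^{-1}$, so $N=1$. When we expand both braids, the only term involving $u$ is the one with two crossings side by side, and that tangle equals $xu+az$. Hence $azF=a^{-3}x\,\phi_n\phi_{-n-1}$, and $F=\pm\pi_n/x$.

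(4) Apply $\mathsf v^{-2}\mathsf h\,\mathsf v\,\mathsf h^{-2}$ to $\tau=(1,1)$. Put $N'=1-c(1+x)/x^2$. By (\ref{eq:vh}) we obtain in turn
\[
(N',\,x^{-2}),\qquad (N',\,N'+x^{-1}),\qquad \bigl(N'+c(N'+x^{-1}),\ xN'+1\bigr),
\]
and finally $F=c(1+x)(x^{-2}-x^{-1}-N')/x^2$. The last factor of the numerator equals $-1$ at $x=1$, $y=0$, so $F\ne0$.

(5) Compose $\mathsf h(\tau)=(1+c,\,x)$ with $\mathsf h^{-1}(\tau^{-1})=(1+c/x^2,\,-x^{-2})$, using (\ref{eq:comp}).
\end{proof}

\subsection{An example from the Burau kernel}
In this subsection $m=\infty$ and $z=q-q^{-1}$. Let $H_n$ be the Hecke algebra over $\Q(a,q)$, viewed as the skein algebra of $n$ upward strands. Let $\tr$ be the polynomial of the closure. We use the standard facts about $H_n$ and this trace from \cite{J1}.

\begin{Lemma}\label{lem:kernel}
For some $n$ there is a braid $b\in B_{n+1}$, trivial in the Burau representation, whose image in $H_{n+1}$ does not lie in $H_n$.
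\end{Lemma}
\begin{proof}
By \cite{Bi1} there is a non-trivial $b_0\in B_5$ in the Burau kernel. It is pure and not central. It acts on the free group by $g_i\mapsto w_ig_iw_i^{-1}$, and we may take each $w_i$ to have exponent sum zero. Triviality of the Burau matrix then says that all Fox derivatives of all $w_i$ vanish when every $g_j$ is set equal to $t$.

Let $b$ be the $d$-fold cable of $b_0$, with the framing given by the $w_i$. It conjugates the generator $g_{ij}$ by $w_i(G_1,\dots,G_5)$, where $G_i=g_{i1}\cdots g_{id}$. By the chain rule, $b$ also lies in the Burau kernel.

The Lawrence--Krammer representation is faithful \cite{Bi2,Kr}, so $b_0$ does not act on it as a scalar. By \cite{JK}, this representation, with parameters $s^2$ and $-q^{-2}$, is a space of highest weight vectors, two steps below the top, in the fifth tensor power of the Verma module of $U_q(\mathfrak{sl}_2)$ with highest weight $s$. For large $d$, the action stays non-scalar at $s=q^d$. So $b_0$ is non-scalar on $(\mathrm{Sym}^d\C^2)^{\otimes5}$. On this summand of $(\C^2)^{\otimes 5d}$ the cable acts as a multiple of $b_0$. Hence $b$ is not a scalar in $H_{5d}$.

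Put $n+1=5d$, and let $j\ge2$ be minimal such that the image of $b$ lies in $H_j$. Conjugate $b$ by a braid that shifts the first $j$ strands to the last $j$. The image then involves the last generator, so it does not lie in $H_n$.
\end{proof}

\begin{Lemma}\label{lem:burau}
For every $d$ there is a string link with $F\neq0$ and $\deg_yN>\deg_yF+d$, such that the leading coefficient of $N$ in $y$ is a power of $x$.
\end{Lemma}
\begin{proof}
Take $b$ from Lemma \ref{lem:kernel} and put $H'=H_n(\sigma_n-\sigma_n^{-1})H_n$. Then $H_{n+1}=H_n+H'$. By the Markov property, $H_n$ and $H'$ are orthogonal for the trace form. That form is non-degenerate, so $H_n$ is the orthogonal complement of $H'$. Thus $b$ is not orthogonal to $H'$.

Pure braids span $H_n$, since their span is an algebra containing each $\sigma_i^2$ and hence each $\sigma_i$. So the braids with any given permutation span $H_n$. We can therefore find $b_1,b_2\in B_n$, with $b_1b_2$ inducing an $n$-cycle, such that $\tr(b_1bb_2\sigma_n)\neq\tr(b_1bb_2\sigma_n^{-1})$.

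Let $\Delta^2\in B_n$ be the full twist, and let $L_k^\pm$ be the closure of $b_1bb_2\Delta^{2k}\sigma_n^{\pm1}$. These are knots differing by a crossing change. The exterior of the corresponding site has $N=P(L_k^-)$ and $cF=P(L_k^+)-P(L_k^-)$. Let $e_\alpha$ be the central idempotent of $H_n$ for the partition $\alpha$, and let $\mathrm{ct}(\alpha)$ be its total content. Then
\[
P(L_k^\pm)=a^{kn(n-1)}\sum_{\alpha}q^{2k\,\mathrm{ct}(\alpha)}A^\pm_\alpha,\qquad A_\alpha^\pm=\tr(b_1bb_2e_\alpha\sigma_n^{\pm1}).
\]
Since $F\neq0$ at $k=0$, we have $F\ne0$ for arbitrarily large $k$.

The content has a unique maximum, at $\alpha=(n)$. In $H_{n+1}$, the element $e_{(n)}$ is supported on the representations $(n+1)$ and $(n,1)$. These are a character and a twist of the reduced Burau representation by a character. The braid $b$ has exponent sum zero, so it acts trivially on both. Hence $be_{(n)}=e_{(n)}$, and
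\[
A^+_{(n)}=A^-_{(n)}=(aq)^{w}\prod_{j=1}^{n-1}\frac{a^{-1}q^j-aq^{-j}}{q^{j+1}-q^{-j-1}},
\]
where $w$ is the exponent sum of $b_1b_2$. As $q\to\infty$, the leading coefficient of this expression is a power of $a$. For large $k$ it gives the leading term of $N$, and it cancels in $cF$. So $\deg_yN-\deg_yF$ tends to infinity with $k$.
\end{proof}

\section{The ring of differences}\label{se:ring}

Let $\Gamma\subset\K^\times$ be the monoid generated by $-1$, $x^{\pm1}$ and the elements $X/\rho$ for $X\in\sX$. Let $\sA$ be the ring of finite sums of elements of $\Gamma$. This section proves the following.

\begin{Theorem}\label{th:ring}
We have $\sD=\sA$. This ring contains $R$ and $1/(1-x)$.
\end{Theorem}

\subsection{The ring $\sA$}

\begin{Lemma}\label{lem:A}
The ring $\sA$ contains $R$ and $\sX$. The elements $\rho$, $c$, $1-x$ and all amplitudes are units of $\sA$.
\end{Lemma}
\begin{proof}
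First, $y$ is integral over $\sA$. For finite $m$ it is already integral over $\Z[x^{\pm1}]$. For $m=\infty$, apply Lemma \ref{lem:burau} with $d=\deg_y\rho$, and put $\gamma=N/(\rho F)\in\Gamma$. Then $N-\gamma\rho F=0$ is an equation for $y$ over $\Z[x^{\pm1},\gamma]$ with unit leading coefficient.

So every element of $R$ is integral over $\sA$. If $r$ is integral over $\sA$ and $1/r\in\sA$, then $r\in\sA$. For an amplitude $\lambda$ we have $1/(\rho\lambda)\in\Gamma$, so $\rho\lambda$ is a unit of $\sA$. Taking $\lambda=1$ shows that $\rho$ is a unit. Hence all amplitudes are units and $\sX\subset\sA$. By Lemma \ref{lem:ex}(3), $1+y$ is a unit, so $R\subset\sA$.

Lemma \ref{lem:ex}(4) now gives $N/c\in\sA$ for some $N\in1+cR$, so $1/c\in\sA$. Lemma \ref{lem:ex}(5) gives $(1+y)^2/(1-x)\in\sA$, so $1/(1-x)\in\sA$.
\end{proof}

\subsection{Short sums}
For a polynomial or power series $\xi$, let $\|\xi\|$ be the sum of the absolute values of its coefficients.

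\begin{Lemma}\label{lem:cheap}
Some positive integer $M$ is a sum of at most $M/2$ elements of $\Gamma$.
\end{Lemma}
\begin{proof}
Write $\rho/(1-x)$ as a sum of $C$ elements of $\Gamma$, and fix an integer $k_0>2\pi C$. Let $\Gamma_0$ consist of these $C$ elements, of $x^{\pm1}$, and of $\gamma_k=1/(\rho[k])$ for $1\le k\le k_0$.

We claim that no ring homomorphism $\chi:\Z[\Gamma_0]\to\C$ has $|\chi|\le1$ on $\Gamma_0$. Otherwise $|\chi(x)|=1$, and the identity
\[
\gamma_k\cdot\frac{\rho}{1-x}\cdot(1-x^k)=1
\]
gives $|1-\chi(x)^k|\ge1/C$ for all $1\le k\le k_0$. But by the pigeonhole principle, one of these numbers is at most $2\pi/k_0$.

Take one variable for each element of $\Gamma_0$. Let $I$ be the ideal of rational polynomials in these variables which evaluate to $0$ in $\K$. Let $B$ be the Banach algebra of complex power series with $\|\xi\|<\infty$. Its characters are the evaluations at points of the closed unit polydisc. By the claim, no character kills $I$. So the closure of the complex span of $I$, which is an ideal of $B$, is all of $B$. Taking real parts and approximating by rationals, we find $\xi\in I$ with $\|1-\xi\|\le1/2$. Let $M$ be a common denominator of its coefficients, and evaluate $M(1-\xi)$ in $\K$.
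\end{proof}

\begin{Lemma}\label{lem:carry}
For $f,g\in\sA$, the element $fg^h$ is a sum of $h^{O(1)}$ elements of $\Gamma$ as $h\to\infty$.
\end{Lemma}
\begin{proof}
Fix a finite subset of $\Gamma$ in which $f$, $g$ and the sum of Lemma \ref{lem:cheap} can be written as integer polynomials. Let $\zeta$ be the last of these, so $\zeta$ evaluates to $M$ and $\|\zeta\|\le M/2$. The element $fg^h$ is the value of an integer polynomial $\xi$ of degree $O(h)$, with $\|\xi\|\le e^{O(h)}$.

Divide each coefficient by $M$, rounding towards zero, to write $\xi=M\xi'+\xi''$. Replace $\xi$ by $\zeta\xi'+\xi''$. The value is unchanged and the degree grows by at most a constant. The new norm is at most $\|\xi\|/2$ plus $M$ times the number of monomials of $\xi$. During $O(h)$ such steps the degree stays $O(h)$, so the number of monomials stays $h^{O(1)}$. After $O(h)$ steps the norm is $h^{O(1)}$.
\end{proof}

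\subsection{Cancelling the error term}

\begin{Lemma}\label{lem:pair}
Let $\lambda,\mu$ be amplitudes and let $s\in\sD$. There are $X_1,X_2\in\sX$ with $\lambda X_1+\mu X_2=s/(\rho^2\omega)$.
\end{Lemma}
\begin{proof}
Write $s=X-X'$. By Proposition \ref{prop:mult} and Lemma \ref{lem:ex}(2), we may take $X_1=X/(\rho^2\omega\lambda)$ and $X_2=-X'/(\rho^2\omega\mu)$.
\end{proof}

\begin{Lemma}\label{lem:sum}
Put $\kappa=c/(\rho^2\omega\rho')$. If $s,s'\in\sD$ then $\kappa(s+s')\in\sD$.
\end{Lemma}
\begin{proof}
Take $\lambda,\mu$ from Proposition \ref{prop:add}. Let $(X_1,X_2)$ and $(X_1',X_2')$ be given by Lemma \ref{lem:pair} for $s$ and for $-s'$. Apply Proposition \ref{prop:add} to the two triples
\[
(X_1,\ X_2,\ X_1'X_2'/\rho)\qquad\text{and}\qquad(X_1',\ X_2',\ X_1X_2/\rho).
\]
Both have the product term $X_1X_2X_1'X_2'/\rho$ and the constant term $\nu$. So the two outputs differ by $\kappa(s+s')$.
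\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ring}]
By Lemma \ref{lem:A}, it remains to show that $\sA\subset\sD$. The set $\sD$ contains $0$ and is symmetric. It is stable under multiplication by $X/\rho$, by Proposition \ref{prop:mult}. It is stable under $x^{\pm1}$, because $\mathsf h$ acts on $\sX$ as the bijection $X\mapsto(X+c)/x$. It contains $1+x$, the difference of the ratios of $\tau$ and $\tau^{-1}$. So $(1+x)\Gamma\subset\sD$.

By Lemma \ref{lem:sum} and induction on $h$, the set $\sD$ contains $\kappa^h(1+x)$ times any sum of at most $2^h$ elements of $\Gamma$. Let $f\in\sA$. By Lemma \ref{lem:A}, both $\kappa^{-1}$ and $f/(1+x)=f/[2]$ lie in $\sA$. By Lemma \ref{lem:carry}, $\kappa^{-h}f/(1+x)$ is such a sum for large $h$. Hence $f\in\sD$.
\end{proof}

\section{The image of $\psi$}\label{se:main}

\begin{Theorem}\label{th:main}
Let $T$ be a non-empty tangle and let $T_1,\dots,T_r$ be homotopic to $T$. There is a non-zero $\Theta\in R$ such that, for all $f_i\in R$, the element $\psi(T)+\Theta\sum f_i\psi(T_i)$ is realized by a tangle homotopic to $T$. The scalar may be taken to be the polynomial of a knot.
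\end{Theorem}

The last sentence follows from the rest. If the scalar is $P(J)/P(J')$, tie $J'$ into one strand. We treat two strands, then three, and then the general case.

\subsection{Two strands}

\begin{Lemma}\label{lem:transl}
There is a non-zero $t_0\in\K$ with $\sM+t_0\sM\subset\sM$.
\end{Lemma}
\begin{proof}
We use Proposition \ref{prop:four}. Put $e=\eta/(1-x)\in\sA$. By Theorem \ref{th:ring} and Lemma \ref{lem:pair}, we can choose $T_1,T_2$ with $F_1F_2\ne0$ and $\lambda' X_1+\mu' X_2+\nu'=e$. Then $F_A=eF_1F_2F_3$, so the terms $(x-1)F_AF_4$ and $\eta F_1F_2F_3F_4$ cancel. The output satisfies
\[
\frac FN=\frac{F_4}{N_4}+\frac{eF_1F_2}{N_1N_2}\cdot\frac{F_3}{N_3}
\]
for all $T_3$ and $T_4$.
\end{proof}

\begin{Proposition}\label{prop:two}
There is a non-zero $\theta\in c(1-x)^2R$ such that $1+sp$ is realized by a string link for every $s$ in
\[
\fb=\{v/(1+w): v,w\in\theta R\}.
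\]
These elements $1+sp$ form a group.
\end{Proposition}
\begin{proof}
By Lemma \ref{lem:ex} and Proposition \ref{prop:mult}, $\sM$ contains $\pm\rho^2\omega[k]\pi_n/x$ for all $k$ and all $n\ge1$, with both signs. The $[k]$ span $\Z[x^{\pm1}]$ additively and the $\pi_n$ span $\Z[y]$. Starting from $0\in\sM$, Lemma \ref{lem:transl} therefore gives $t_0\rho^2\omega R\subset\sM$. Choose a non-zero $\theta_1\in R\cap t_0\rho^2\omega R$. Then $\theta_1R\subset\sM$. In particular $1+c\theta_1R\subset\sG$, since $N$ and $N+cF$ are knot polynomials.

Let $v,w\in c\theta_1^2R$. Both $t=w/c$ and $t'=-cv/(t_0\rho x)$ lie in $\theta_1R$. Applying $\mathsf h$ gives $xt/(1+w)\in\sM$. Proposition \ref{prop:mult} and Lemma \ref{lem:transl} then give
\[
\frac v{1+w}=v+t_0\cdot\rho\,t'\cdot\frac{xt}{1+w}\in\sM .
\]

Put $\theta=c(1-x)^2\theta_1^2$. By (\ref{eq:coord}), $1+s(1-p)$ is realized for all $s\in\fb$. For $s\in\fb$ we have $1+s\in\sG$ and $s'=-s/(1+s)\in\fb$. Hence $1+sp=(1+s)\bigl(1+s'(1-p)\bigr)$ is realized as well. Its inverse is $1+s'p$, and $1+\fb$ is closed under products.
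\end{proof}

\subsection{Three strands}
Take three strands with alternating orientations. Let $p_1,p_2$ be $p$ on the first two and on the last two. Then $p_1p_2p_1=p_1/Q$ and $p_2p_1p_2=p_2/Q$. Put $\mathsf n=p_1p_2(1-p_1)$.

\begin{Proposition}\label{prop:three}
There is a non-zero $\theta'\in R$ such that $1+t\,\mathsf n$ is realized by a three-strand string link for every $t\in\theta'R$.
\end{Proposition}
\begin{proof}
Put $\ell=1+\theta+\theta^2/Q\in1+\theta R$ and $d=-\theta/(\ell+\theta)\in\fb$. The element
\[
g=(1+dp_2)(1+\theta p_1)(1+\theta p_2)
\]
and its inverse are realized, by Proposition \ref{prop:two}. Direct computation gives
\[
gp_1=\ell p_1+(\theta+d\ell+d\theta)\,p_2p_1=\ell p_1,\qquad p_1g=(1+\theta+d\theta/Q)\,p_1+\theta(\theta-d)\,p_1p_2 .
\]
Here $d\ne\theta$, since $\ell+\theta$ equals $1$ at $x=1$, $y=0$. So $p'=gp_1g^{-1}$ satisfies $p_1p'=p'$ and $p'p_1=p_1$, but $p'\neq p_1$. Hence $p'-p_1=p_1p'(1-p_1)=\epsilon\,\mathsf n$ for some $\epsilon\in\K^\times$. Since $\mathsf np_1=0$,
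\[
g(1+sp_1)g^{-1}(1+sp_1)^{-1}=1+s\epsilon\,\mathsf n .
\]
This is realized for all $s\in\theta R$. Take any non-zero $\theta'\in R\cap\theta\epsilon R$.
\end{proof}

\subsection{Bands}
A \textbf{band} for $T$ is an embedded band with both ends on $T$, compatible with orientations. Pulling the two ends together along the band gives two adjacent, oppositely oriented strands. Inserting $u$ there is surgery along the band. A \textbf{rung} is the insertion of $p-1/Q$. Equivalently, it is $\delta^{-1}$ times the surgered tangle, with $1-p$ placed on the two edges of the band.

Fix a base point on $T$. For a band $\gamma$ starting there, let $E_\gamma$ be the value of $T$ with a rung along $\gamma$.

\begin{Lemma}\label{lem:finger}
For bands $\gamma_1,\dots,\gamma_n$ starting at the base point and $t_1,\dots,t_n\in\theta'R$, the element $\psi(T)+\sum t_jE_{\gamma_j}$ is realized by a tangle homotopic to $T$.
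\end{Lemma}
\begin{proof}
Pull a thin finger out of $T$ at the base point. Run it along $\gamma_1$ and back, then along $\gamma_2$ and back, and so on. At the far end of $\gamma_j$ the finger passes alongside a strand of $T$. There insert a string link realizing $1+t_j\mathsf n$. The finger forms strands $1$ and $2$, and the factor $1-p_1$ of $\mathsf n$ faces the base of the finger.

Expand in the $t_j$. The constant term is $\psi(T)$. Each $\mathsf n$ ends with $p_1$, so the finger starts again after it from a free tip. That tip can be pulled along to the next $\mathsf n$, where $1-p_1$ kills it. So all terms of degree at least two vanish.

In the term with only the $j$th $\mathsf n$, the earlier excursions retract. What remains is the band $\gamma_j$, carrying $1-p$ and attached to $T$. The rest of the finger is a split circle. The factors $\delta^{-2}$ from $p_1p_2$ and $\delta$ from the circle give $E_{\gamma_j}$.
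\end{proof}

\begin{Lemma}\label{lem:span}
The $\K$-span $\mathcal E$ of the elements $E_\gamma$ contains $\psi(T')$ for every $T'$ homotopic to $T$.
\end{Lemma}
\begin{proof}
On three alternating strands, let $Z$ be the braid in which strands $1,2$, as an untwisted band, go once around strand $3$. For finite $m$, the image of $1-p_1$ is the tensor product of the adjoint representation with the representation $V$ on strand $3$. On its summand $V$, the braid $Z$ acts by $x^{\pm1}$. On each other summand it acts by $q^2$ or $q^{-2}$. The projector onto $V$ is $\frac{Q}{Q-1}(1-p_1)p_2(1-p_1)$. Since $x+x^{-1}-y-2=y(Q-1)$, we get
\begin{equation}\label{eq:Z}
(Z+Z^{-1}-y-2)(1-p_1)=yQ\,(1-p_1)p_2(1-p_1).
\end{equation}
This holds for all finite $m$, and hence for $m=\infty$.

The right side of (\ref{eq:Z}) turns one rung, passing alongside a strand of $T$, into two rungs attached to that strand at adjacent points. Call a sequence of disjoint bands a \emph{chain} if the first starts at the base point and each later one starts next to the end of the one before. By (\ref{eq:Z}), $\mathcal E$ contains the value of $T$ with rungs along any chain.

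In a chain, any band may be replaced by three parallel copies, traversed back and forth. This replaces $p-1/Q$ by its cube. The eigenvalues $1-1/Q$ and $-1/Q$ are non-zero and have different squares. So $p-1/Q$ and its cube span $\K+\K p$. We may therefore insert any element of $\K+\K p$ at each band of a chain.

Finally, $T'$ is obtained from $T$ by inserting $\tau^{\pm1}\in\K+\K p$ along some disjoint bands. Join these into a chain by auxiliary bands, and insert $1$ at the auxiliary ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:span}, write each $\psi(T_i)$ as a finite sum $\sum_j k_{ij}E_{\gamma_j}$ with $k_{ij}\in\K$. Choose a non-zero $\Theta\in R$ with all $\Theta k_{ij}\in\theta'R$, and apply Lemma \ref{lem:finger}.
\end{proof}

\section{Satellites}

In this section $m=\infty$, so the conclusions hold for all $\slm$ polynomials at once. A string link is \textbf{split} if it misses some properly embedded disc whose boundary is the standard vertical curve separating the left ends from the right ends.

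\begin{Proposition}\label{prop:nonsplit}
There is a non-split string link $Y$ such that $\psi(Y)$ is a scalar.
\end{Proposition}
\begin{proof}
By Proposition \ref{prop:two}, choose $U$ and $U'$ realizing $1+\theta p$ and its inverse. Put $Y=UU'$. Suppose that $D$ is a splitting disc, transverse to the horizontal disc $D'$ between $U$ and $U'$. Then $D\cap D'$ consists of one arc and some circles.

Each circle bounds a disc in $D$, so it is null-homologous in the complement of $Y$. It therefore encloses neither puncture of $D'$. Surgering $D$ along innermost circles of $D'$ removes them all. Now $D$ cuts $U$ into two one-strand tangles, so $U$ is a braid with knots tied in its strands. The ratio $1+\theta$ of its eigenvalues is then a power of $x$. This is impossible, because $\theta$ is a non-zero multiple of $c$.
\end{proof}

Join the left pair of ends of $Y$ to the right pair by two parallel strands running once around a solid torus. Call the resulting knot $\widehat Y$.

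\begin{Theorem}\label{th:sat}
The knot $\widehat Y$ has wrapping number two. Its class in the HOMFLY-PT skein module of the solid torus is a scalar times the class of a trivial circle. In particular, the HOMFLY-PT polynomial of a satellite with pattern $\widehat Y$ does not depend on the companion.
\end{Theorem}
\begin{proof}
Closing up the trivial string link in the same way gives a trivial circle. This proves the last two statements.

By construction, a meridian disc $D_0$ meets $\widehat Y$ twice, and cutting along it recovers $Y$. The winding number is zero, so the wrapping number is $0$ or $2$. Suppose that a meridian disc $D$ misses $\widehat Y$. Take its boundary disjoint from that of $D_0$, and take $D\cap D_0$ to have as few circles as possible.

No circle encloses exactly one puncture of $D_0$, by linking numbers. None encloses no puncture, by minimality. So every circle is parallel to $\partial D_0$ in the punctured disc. If there is a circle, an innermost subdisc of $D$, together with an annulus in $D_0$, can be pushed off $D_0$. In either case we get a meridian disc missing both $\widehat Y$ and $D_0$. It splits $Y$, contradicting Proposition \ref{prop:nonsplit}.
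\end{proof}

\begin{Remark}
By Schubert's inequality \cite{Sch}, the bridge number of such a satellite is at least twice that of its non-trivial companion. So these knots, which share one HOMFLY-PT polynomial, have unbounded bridge number and unbounded braid index.
\end{Remark}

\begin{Remark}
The proof uses that $V\otimes V^*$ has only two summands, so that a string link has just one ratio. We do not know whether Theorem \ref{th:main} holds for the other minuscule representations in the programme of \cite{CK}, or for the two-variable Kauffman polynomial.
\end{Remark}

\end{document}
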